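# A one-line induction for the completeness of Kripke-CPS models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilik proved constructively that minimal intuitionistic predicate logic, including ∨ and ∃, is sound and complete for his Kripke-CPS models, and that completeness yields normal derivations. His main theorem is proved by a simultaneous induction with twelve cases. We give a proof whose induction is a single chain of inclusions, with no cases. Forcing is the fixed point of a two-argument operator, and the rules of natural deduction give two inclusions for that same operator. The theorem then follows from variance alone.

## 1. Introduction

### Previous results

Ilik's main theorem [1, "Completeness for $\mathcal U$"] says that in a universal model, whose worlds are contexts,

$$\Gamma\vdash A\text{ has a neutral derivation}\ \Longrightarrow\ \Gamma\Vdash A\ \Longrightarrow\ \Gamma\vdash A\text{ has a normal derivation}.$$

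The two implications are called *reflection* and *reification*. For implication alone they go back to Berger and Schwichtenberg [2] and C. Coquand [3]. The use of continuations for disjunction is due to Danvy [4]; see also Filinski [5].

The simplest proof I know of the full theorem is Ilik's own. The closest arguments for related semantics are the following.

- Abel and Sattler [6] treat propositional logic over an abstract monad, with the continuation monad as an instance. They define reflection and reification connective by connective. Their evaluator needs a further induction on types.
- Maehara [7], Okada [8], and Gilbert and Hermant [9] first organise closed sets of contexts into an algebra. They then prove a similar two-sided bound by induction on formulas.
- Valliappan [10] treats propositional and modal logics by cover semantics, with inductions on covers and a truth lemma by cases. Gu, Pym, Ritter and Robinson [11] explain Sandqvist's propositional completeness proof through continuations.

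### What is new

The contribution is a simpler proof of the same theorem, for the same model. We write Ilik's definition of forcing as $F_A=jA[F,F]$, where the first argument is used to the left of an implication and the second everywhere else. Let $E$ and $N$ denote neutral and normal derivability. The elimination and introduction rules give

$$E_A\subseteq jA[N,E],\qquad jA[E,N]\subseteq N_A .$$

Checking this uses each rule once and involves neither induction nor the forcing relation. One line then finishes the proof.

| Proof of the main theorem | Ilik [1] | Here |
|---|---|---|
| Inductions on formulas | 2 | 1 |
| Cases in the main induction | 12 | 1 |
| Unfoldings of the continuation clause | 7, plus those in lemmas | 2, both in Lemma 2 |
| Facts about forcing used beyond its definition | persistence, unit, run | none |

Unlike the algebraic and cover proofs, ours does not need $j$ to be a closure operator, and constructs no algebra or cover system.

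The idea of bounding a valuation by a pair that satisfies local inequalities is that of Schütte's semivaluations [12], given a Heyting-valued form by Hermant and Lipton [13]. To my knowledge, the reduction of Ilik's theorem to the variance of its defining operator has not been given before.

For self-containment, Section 4 proves soundness by the usual argument. Section 5 shows that Ilik's normalisation program is retained and that the same proof gives stronger normal forms. All reasoning is intuitionistic.

## 2. Definitions and statement

### Syntax

Formulas are built from atoms $X$ by $\wedge,\vee,\to,\forall,\exists$. The *size* of a formula is its number of connectives and quantifiers, so $B(t)$ is smaller than $\forall xB$ and $\exists xB$. A context is a finite set of labelled hypotheses, and $\Gamma,B$ extends $\Gamma$ using a fresh label.

Derivations are those of ordinary natural deduction for minimal logic. As in [1], the *neutral* proof terms $e$ and the *normal* proof terms $r$ are

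$$\begin{aligned}
e&::=a\mid \pi_i e\mid e\,r\mid e\,t\mid \mathsf{case}\ e\ \mathsf{of}\ (a_1.r_1\,\|\,a_2.r_2)\mid \mathsf{dest}\ e\ \mathsf{as}\ (x.a)\ \mathsf{in}\ r,\\
r&::=e\mid (r_1,r_2)\mid \lambda a.r\mid \lambda x.r\mid \iota_i r\mid (t,r).
\end{aligned}$$

Let $E_A$ be the set of contexts in which $A$ has a neutral derivation, and $N_A$ the set in which it has a normal one. Call an upward closed set an *upset*. We use only the following properties, which are weakening and clauses of the grammar.

- **(S1)** $E_A$ and $N_A$ are upsets under inclusion of contexts. If $A$ is a hypothesis of $\Gamma$, then $\Gamma\in E_A$. For atoms, $E_X\subseteq N_X$.
- **(S2)** An introduction with normal premises is normal.
- **(S3)** An elimination with neutral major premise and normal minor premises is neutral for $\wedge,\to,\forall$, and normal for $\vee,\exists$.

### Models

A *Kripke-CPS model* consists of:

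- a preorder $(K,\le)$ of worlds;
- for each formula $R$, an arbitrary set $Z_R\subseteq K$ of worlds *exploding at $R$*;
- for each atom $X$, an upset $V_X\subseteq K$;
- domains $D(w)$ that increase with $w$.

As in [1], individuals are substituted into formulas, so we regard them as terms, possibly with extra constants. Put $D_t=\{w: t\in D(w)\}$. For $S,T\subseteq K$ define

$$S\Rightarrow T=\{w:\text{every }v\ge w\text{ in }S\text{ is in }T\},\qquad
jS=\bigcap_R\big((S\Rightarrow Z_R)\Rightarrow Z_R\big).$$

For formula-indexed families $P,Q$ of subsets of $K$, define $A[P,Q]$ by Kripke's clauses:

$$\begin{aligned}
X[P,Q]&=V_X, & (B\to C)[P,Q]&=P_B\Rightarrow Q_C,\\
(B\wedge C)[P,Q]&=Q_B\cap Q_C, & (\forall xB)[P,Q]&=\textstyle\bigcap_t\,(D_t\Rightarrow Q_{B(t)}),\\
(B\vee C)[P,Q]&=Q_B\cup Q_C, & (\exists xB)[P,Q]&=\textstyle\bigcup_t\,(D_t\cap Q_{B(t)}).
\end{aligned}$$

We write $jA[P,Q]$ for $j(A[P,Q])$. This set depends on $P$ and $Q$ only at formulas smaller than $A$. So we can define *forcing* by recursion on size:

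$$F_A=jA[F,F].$$

This is Ilik's definition in set notation. His forcing $w\Vdash A$ is $w\in F_A$, and his strong forcing is $w\in A[F,F]$. (His displayed clause for implication misprints the later world $w'$ as $w$. We use the clause that his proof uses.)

The *universal model* $\mathcal U$ has the contexts as worlds, ordered by inclusion, with $Z_R=N_R$ and $V_X=N_X$. Every domain is the set of all terms, variables included, so $D_t=K$.

> **Theorem 1 (Ilik).** In $\mathcal U$, for every formula $A$,
> $$E_A\subseteq F_A\subseteq N_A.$$

Ilik states this for closed formulas and contexts. We allow free variables.

## 3. The proof

**Lemma 2.** In $\mathcal U$, for every formula $A$:

$$\text{(a)}\ \ jA[E,N]\subseteq N_A,\qquad\qquad\text{(b)}\ \ E_A\subseteq jA[N,E].$$

*Proof.* (a) First, $\Gamma\in A[E,N]$ implies $\Gamma\in N_A$. For atoms this is the definition of $\mathcal U$. Otherwise $\Gamma\in A[E,N]$ supplies normal premises for an introduction of $A$, and (S2) applies. For $\wedge,\vee,\exists$ it does so literally. For $\forall$, take $t$ to be a fresh variable. For $B\to C$, take the later world $\Gamma,B$, which lies in $E_B$.

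Hence $A[E,N]\Rightarrow N_A$ is all of $K$. Taking $R=A$ in the definition of $j$ gives

$$jA[E,N]\subseteq(K\Rightarrow N_A)\subseteq N_A.$$

(b) Put $S=A[N,E]$. Since $E_A$ is an upset, it suffices to show, for every $R$, that $\Gamma\in E_A$ and $\Gamma\in(S\Rightarrow N_R)$ imply $\Gamma\in N_R$.

If $A$ is not a disjunction or an existential formula, then $\Gamma\in S$. For atoms this is (S1). For $\wedge,\to,\forall$ it is weakening followed by the elimination rule (S3). So $\Gamma\in N_R$.

Otherwise $S=\bigcup_H E_H$, where $H$ ranges over the disjuncts or instances of $A$. Each context $\Gamma,H$ extends $\Gamma$ and lies in $S$, so it lies in $N_R$. This gives normal minor premises for eliminating $A$ with conclusion $R$; for $\exists$, use the instance at a variable fresh for $\Gamma,A,R$. So $\Gamma\in N_R$ by (S3). ∎

*Proof of Theorem 1.* The operation $\Rightarrow$ is antitone on the left and monotone on the right. Hence $j$ is monotone, and $jA[P,Q]$ is antitone in $P$ and monotone in $Q$. Assume inductively that $E_B\subseteq F_B\subseteq N_B$ for all $B$ smaller than $A$. Then

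$$E_A\ \subseteq\ jA[N,E]\ \subseteq\ \underbrace{jA[F,F]}_{F_A}\ \subseteq\ jA[E,N]\ \subseteq\ N_A .$$

The outer inclusions are Lemma 2, and the inner ones hold by variance. ∎

## 4. Soundness and completeness for all models

We make the usual convention that terms denote: each $D(w)$ is inhabited and closed under the function symbols of the language, constants included. Some such convention is implicit in [1], since $\forall xB\vdash\exists xB$ is derivable. An *assignment at $w$* is a substitution $\sigma$ sending variables into $D(w)$.

Write $\Gamma\models A$ if, in every model, for every world $w$ and assignment $\sigma$ at $w$, whenever $w$ forces all of $\Gamma\sigma$ it forces $A\sigma$. For closed formulas the assignment plays no role.

**Theorem 3 (soundness, Ilik).** If $\Gamma\vdash A$, then $\Gamma\models A$.

*Proof.* Every set $S\Rightarrow T$ is an upset. Hence so are $jS$, $F_A$ and $A[F,F]$. We need two facts:

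$$\text{(i)}\ \ S\subseteq jS\ \text{ for upsets }S,\qquad\qquad \text{(ii)}\ \ jS\cap(S\Rightarrow jT)\subseteq jT.$$

For (i), let $w\in S$ and let $v\ge w$ lie in $S\Rightarrow Z_R$. Then $v\in S$, so $v\in Z_R$.

For (ii), let $w$ lie in the left side and let $v\ge w$ lie in $T\Rightarrow Z_R$. Every $u\ge v$ in $S$ lies in both $jT$ and $T\Rightarrow Z_R$, hence in $Z_R$. Thus $v\in(S\Rightarrow Z_R)$, and $w\in jS$ gives $v\in Z_R$.

Now induct on the derivation, for all $w$ and $\sigma$ at once. The assumptions on $w$ and $\sigma$ persist to every $v\ge w$. So the induction hypothesis for a premise applies at any such $v$ that forces the discharged hypothesis, if there is one. An eigenvariable may be reassigned to any $t\in D(v)$; by freshness, this changes neither $\Gamma\sigma$ nor the conclusion. We now suppress $\sigma$.

*Hypothesis rule.* This is immediate.

*Introduction of $A$.* The induction hypotheses give exactly the clause defining $w\in A[F,F]$. For $\exists$, the witness lies in $D(w)$ by our convention. Apply (i).

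*Elimination with major premise $A$ and conclusion $C$.* We have $w\in jA[F,F]$. By (ii), it suffices to show $v\in F_C$ for every $v\ge w$ in $A[F,F]$.

- For $\wedge$ and $\forall$, this is part of the clause for $v\in A[F,F]$.
- For $\to$, apply that clause to the minor premise, which is forced at $v$.
- For $\vee$ and $\exists$, the clause gives a disjunct, or an instance at some $t\in D(v)$, that is forced at $v$. Apply the induction hypothesis for the corresponding minor premise. ∎

**Corollary 4.** The following are equivalent:

1. $\Gamma\vdash A$ is derivable.
2. $\Gamma\models A$.
3. $\Gamma$ forces $A$ in $\mathcal U$.
4. $\Gamma\vdash A$ has a normal derivation.

*Proof.* Theorem 3 gives (1) ⟹ (2). For each hypothesis $B$ of $\Gamma$ we have $\Gamma\in E_B\subseteq F_B$. So (2), at the world $\Gamma$ with the identity assignment, gives (3). Theorem 1 gives (3) ⟹ (4), and (4) ⟹ (1) is trivial. ∎

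## 5. Two by-products

### The normalisation program

Read sets as type families and inclusions as functions. Lemma 2 then gives maps

$$\mathsf{in}_A:jA[E,N]\to N_A,\qquad \mathsf{out}_A:E_A\to jA[N,E],$$

and variance gives an action $jA[f,g]$ on maps. The proof of Theorem 1 defines reflection $\uparrow$ and reification $\downarrow$ at all formulas by two equations:

$$\uparrow_A\;=\;jA[\downarrow,\uparrow]\circ\mathsf{out}_A,\qquad\qquad \downarrow_A\;=\;\mathsf{in}_A\circ jA[\uparrow,\downarrow].$$

Suppress worlds and answer formulas, so that $j$ acts on a map $h$ by $(jh)(\alpha)=\kappa\mapsto\alpha(\kappa\circ h)$. For atoms, implication and disjunction, the equations unfold to

$$\begin{aligned}
\uparrow_X e&=\kappa\mapsto\kappa\,e,\\
\downarrow_X\alpha&=\alpha(\mathrm{id}),\\
\uparrow_{B\to C}e&=\kappa\mapsto\kappa\big(\beta\mapsto{\uparrow_C}(e\,({\downarrow_B}\beta))\big),\\
\downarrow_{B\to C}\alpha&=\alpha\big(\varphi\mapsto\lambda a.\,{\downarrow_C}(\varphi({\uparrow_B}a))\big),\\
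\uparrow_{B\vee C}e&=\kappa\mapsto\mathsf{case}\ e\ \mathsf{of}\ \big(a.\,\kappa(\mathrm{inl}\,{\uparrow_B}a)\ \|\ b.\,\kappa(\mathrm{inr}\,{\uparrow_C}b)\big),\\
\downarrow_{B\vee C}\alpha&=\alpha\big(\mathrm{inl}\,\beta\mapsto\iota_1{\downarrow_B}\beta;\ \ \mathrm{inr}\,\gamma\mapsto\iota_2{\downarrow_C}\gamma\big).
\end{aligned}$$

These are the clauses of [1, §4]. Facts (i) and (ii) are Ilik's unit and bind, so the proof of Theorem 3 is his evaluator. Thus the passage from (1) to (4) in Corollary 4 computes his normalisation-by-evaluation program. As in [1], what is proved about it is that it returns a normal derivation of the same sequent.

### Long normal forms

Ilik's grammar counts $\mathsf{case}$ and $\mathsf{dest}$ as neutral. It therefore permits permutative redexes such as

$$(\mathsf{case}\ z\ \mathsf{of}\ (a_1.\lambda b.b\,\|\,a_2.\lambda b.b))\,c.$$

Define *long normal* terms by making two changes to the grammar. Move $\mathsf{case}$ and $\mathsf{dest}$ from the neutral to the normal terms, and count a neutral term as normal only at atomic type. These terms are η-long and have no β-redexes or permutative redexes. Their existence is well known (compare [6]), and our proof yields it with no further argument.

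**Corollary 5.** The conditions of Corollary 4 are also equivalent to the existence of a long normal derivation of $\Gamma\vdash A$. In particular, in Ilik's model $\mathcal U$, reflection holds for all derivations, and reification can be taken to return long normal ones.

*Proof.* The modified grammar satisfies (S1)–(S3), and nothing else about $E$ and $N$ was used. So Theorem 1 and Corollary 4 hold for that grammar and its own universal model. Condition (1) is the same for both grammars. ∎

## References

1. D. Ilik, *Continuation-passing style models complete for intuitionistic logic*, arXiv:1102.1061 (2011); Ann. Pure Appl. Logic 164 (2013).
2. U. Berger and H. Schwichtenberg, *An inverse of the evaluation functional for typed λ-calculus*, LICS 1991.
3. C. Coquand, *From semantics to rules: a machine assisted analysis*, CSL 1993.
4. O. Danvy, *Type-directed partial evaluation*, POPL 1996.
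5. A. Filinski, *Normalization by evaluation for the computational lambda-calculus*, TLCA 2001.
6. A. Abel and C. Sattler, *Normalization by evaluation for call-by-push-value and polarized lambda-calculus*, arXiv:1902.06097 (2019).
7. S. Maehara, *Lattice-valued representation of the cut-elimination theorem*, Tsukuba J. Math. 15 (1991), 509–521.
8. M. Okada, *A uniform semantic proof for cut-elimination and completeness of various first and higher order logics*, Theoret. Comput. Sci. 281 (2002), 471–498.
9. G. Gilbert and O. Hermant, *Normalisation by completeness with Heyting algebras*, LPAR 2015.
10. N. Valliappan, *Cover semantics for intuitionistic modalities*, MFPS 2026, arXiv:2607.11352.
11. T. Gu, D. Pym, E. Ritter and E. Robinson, *Continuations and completeness in proof-theoretic semantics*, arXiv:2605.04689 (2026).
12. K. Schütte, *Syntactical and semantical properties of simple type theory*, J. Symbolic Logic 25 (1960).
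13. O. Hermant and J. Lipton, *A constructive semantic approach to cut elimination in type theories with axioms*, CSL 2008.
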